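\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pol}{\mathcal{P}}

\begin{document}

\title{Shaped correlation functions and a sum rule for the numerical error of linear-response functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately an absorption spectrum can be calculated from $M$ products of the Hamiltonian and the current operator with vectors. For large insulators with $N$ basis functions and nondirect optical transitions, the worst-case errors $\varepsilon(\omega)$ at frequencies separated by the resolution $\eta$ obey the sum rule $\sum_\omega\varepsilon(\omega)^{-2}\le CNM\eta$. This holds for every algorithm, including adaptive and biased ones. Conversely, a correlation function with a shaped perturbation attains, up to a constant factor, every distribution of errors that the sum rule allows.
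\end{abstract}

\maketitle

The time-dependent method of Iitaka {\it et al.} \cite{Iitaka97} obtains the linear response of noninteracting electrons from the evolution of a few random vectors, at a cost proportional to the system size. It was first used for silicon crystals and nanocrystallites \cite{Iitaka97,Nomura97}, and random-vector methods based on time evolution or Chebyshev polynomials are now standard \cite{Methods}. Let the Hamiltonian $H$ and the current $j$ be Hermitian $N\times N$ matrices, with $N$ even. We choose units such that $\|j\|\le1$ and the spectrum of $H$ lies in the two bands $|E\pm E_0|\le1$, where $E_0>1$. The Fermi energy is zero. The interband current is $J=\theta(H)j\theta(-H)$. The interband dipole operator $D$ has the elements $D_{cv}=J_{cv}/(i\Omega_{cv})$, where $\Omega_{cv}=E_c-E_v$, $v$ is an occupied state, and $c$ is an empty one. The susceptibility per basis function and the absorption are
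\begin{align}
\chi(z)&=\frac1N\sum_{c,v}|D_{cv}|^2\frac{2\Omega_{cv}}{\Omega_{cv}^2-z^2},\\
S(\omega)&=\im\chi(\omega+i\eta)=\frac1N\sum_{c,v}|D_{cv}|^2k_\omega(\Omega_{cv}),
\end{align}
with $k_\omega(\Omega)=L(\Omega-\omega)-L(\Omega+\omega)$ and $L(x)=\eta/(x^2+\eta^2)$. We take $0<\eta\le1$ and write $T=1/\eta$.

In Ref.~\cite{Source} Iitaka observed that the numerical error depends on which correlation function is Fourier transformed. For silicon the current-current function gave a divergence at low frequencies, whereas the position-position function gave larger fluctuations at high frequencies. He therefore recommended using each in its own range. Later work reduced the noise of random-vector methods by random-phase vectors \cite{Phase}, energy windows \cite{Windows}, multilevel sampling \cite{Multilevel}, and low-rank deflation \cite{Deflation}. Lower bounds on the number of matrix-vector products are known for traces, spectral sums, and densities of states of a single matrix \cite{Deflation,DEM,Musco}. To our knowledge, these results do not say whether accuracy at one frequency must be paid for at another, or which correlation function is best.

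Here we answer both questions, up to constant factors, for systems with nondirect transitions. For a pulse $u(t)$ define
\begin{equation}
D(t)=e^{iHt}De^{-iHt},\qquad D[u]=\int u(t)D(t)\,dt,\qquad \hat u(\Omega)=\int u(t)e^{i\Omega t}dt,
\end{equation}
so that $D[u]_{cv}=\hat u(\Omega_{cv})D_{cv}$, and define $J(t)$ and $J[u]$ likewise. We write $\|X\|_F$ for the Frobenius norm and $\|X\|_4^4=N^{-1}\Tr(X^\dagger X)^2$. Fix $\kappa>0$. We call $(H,j)$ \emph{nondirect} if
\begin{equation}
\|D[u]\|_4\le\kappa\|u\|_{L^2}\quad\text{for every $u$ supported in $[0,T]$}.
\label{class}
\end{equation}
This condition, of the type of Haagerup's inequality \cite{Haagerup}, says that the absorption of a pulse is shared among many states.

An \emph{algorithm} is any randomized procedure that multiplies at most $M$ vectors by $H$ or $j$ and then outputs estimates of $S(\omega)$ on a finite set $\mathcal G$. Each vector may depend on all earlier results, and other operations are not counted. The error $\varepsilon(\omega)$ is the supremum, over nondirect systems, of the root-mean-square error at $\omega$, bias included. We take $\mathcal G\subset I$, where $I$ is a fixed closed interval inside the absorption band $(2E_0-2,2E_0+2)$. The letter $C$ denotes positive constants that depend only on $E_0$, $\kappa$, and $I$. Our results are the following.

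\medskip
\noindent(A) {\it Let $M\eta\ge C\ln^2N$. For any weights $p_\omega>0$ with $\sum_{\omega\in\mathcal G}p_\omega=1$, there is an algorithm, based on a single correlation function, for which}
\begin{equation}
\varepsilon(\omega)^2\le\frac{C}{NM\eta\,p_\omega}\qquad(\omega\in\mathcal G).
\label{upper}
\end{equation}

\noindent(B) {\it There is an absolute constant $K$ with the following property. If $\eta\le1/C$, $N\ge C(M/\eta)^K$, and the points of $\mathcal G$ are at least $\eta$ apart, then every algorithm obeys}
\begin{equation}
\sum_{\omega\in\mathcal G}\frac1{\varepsilon(\omega)^2}\le CNM\eta .
\label{sumrule}
\end{equation}

In the common range of (A) and (B), the sum rule is thus the only restriction on the errors. In particular, the number of products that is necessary and sufficient for error $\varepsilon$ at $k$ resolved frequencies is
\begin{equation}
M\asymp\frac{k}{N\eta\,\varepsilon^2}.
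\label{cost}
\end{equation}
Consider, in contrast, a method that makes the same products whichever frequencies are wanted. The two correlation functions of Ref.~\cite{Source}, their combination, and the kernel polynomial method are of this kind. Applying (B) to a full grid of spacing $\eta$ in $I$ gives $\varepsilon(\omega)^2\ge1/(CNM\eta^2)$ at half of the grid points or more. At any $k$ of those points, (A) lowers the mean-square error by a factor of order $1/(k\eta)$ at equal $M$.

Before the proofs we illustrate condition (\ref{class}). We use the large-sieve inequality \cite{Gallagher}: for a vector-valued function $\gamma$ supported in $[0,2T]$ and points $\nu$ at least $\eta$ apart,
\begin{equation}
\sum_\nu\|\hat\gamma(\nu)\|^2\le10\pi T\int\|\gamma(t)\|^2dt .
\label{sieve}
\end{equation}
To obtain it, put $h=\|\hat\gamma\|^2$, bound $h(\nu)$ by $\int(Th+|h'|)$ over the interval of length $\eta$ around $\nu$, and use Plancherel's theorem. Now consider a random-phase model of an amorphous semiconductor \cite{Hindley}. The $J_{cv}$ are independent centered complex Gaussians of variance at most $C/N$, and each energy interval of length $\eta$ holds at most $CN\eta$ levels. With $\sigma_{cv}=\E|D[u]_{cv}|^2$, Wick's theorem gives
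\[
N\,\E\|D[u]\|_4^4=\sum_v\Big(\sum_c\sigma_{cv}\Big)^2+\sum_c\Big(\sum_v\sigma_{cv}\Big)^2 .
\]
Each inner sum is at most $C\|u\|_{L^2}^2$ by Eq.~(\ref{sieve}). Hence Eq.~(\ref{class}) holds in the disorder average, with $\kappa$ independent of $\eta$. A perfect crystal with direct transitions requires instead $\kappa^4\sim1/\eta$, and we claim no gain for it.

To prove (A), we introduce the shaped correlation function
\begin{equation}
K_u(t)=\frac1N\langle\Phi|D(t)^\dagger D[u]|\Phi\rangle,\qquad
\widehat S(\omega)=\re\int\overline{w_\omega(t)}\,K_u(t)\,dt,\qquad
\overline{\hat w_\omega}\,\hat u=k_\omega ,
\label{shaped}
\end{equation}
where the components of $\Phi$ are independent uniform random phases. The choices $\hat u=1$ and $\hat u=i\Omega$ are the perturbations by position and by current. For a general pulse one integrates
\[
\partial_t\psi=-iH\psi+u(t)De^{-iHt}\Phi,\qquad \psi(-\infty)=0,
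\]
which leaves $\psi=e^{-iHt}D[u]\Phi$ after the pulse. Driving at a single frequency is the idea of the forced-oscillator method \cite{Forced}, and the mean-square-displacement method \cite{Roche} is its analog at zero frequency. What we add is the choice of $u$ for many frequencies at once, together with its error bound. Equation (\ref{shaped}) involves $k_\omega$ only at transition energies, so it needs neither a prefactor $(\omega+i\eta)^{-2}$ nor a finite wave number.

For any matrix $X$, the quantity $\langle\Phi|X|\Phi\rangle$ has mean $\Tr X$ and variance $\sum_{r\ne s}|X_{rs}|^2\le\|X\|_F^2$ \cite{Phase}. Therefore $\widehat S$ is unbiased. H\"older's inequality gives, for any $X$ and $X'$,
\begin{equation}
\frac1N|\Tr X^\dagger X'|\le\|X\|_4\|X'\|_4,\qquad
\operatorname{Var}\frac{\langle\Phi|X^\dagger X'|\Phi\rangle}{N}\le\frac{\|X\|_4^2\|X'\|_4^2}{N}.
\label{holder}
\end{equation}
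We choose
\begin{equation}
\hat u=\sqrt q,\qquad \hat w_\omega=\frac{k_\omega}{\sqrt q},\qquad
q(\Omega)=\sum_{\omega\in\mathcal G}p_\omega\,[L(\Omega-\omega)+L(\Omega+\omega)].
\label{pulse}
\end{equation}
These pulses last only for a time of order $T$. Indeed, for real $x$ and $|y|\le\eta/4$,
\[
\frac{L(x+iy)}{L(x)}=\Big(1+\frac{iy}{x+i\eta}\Big)^{-1}\Big(1+\frac{iy}{x-i\eta}\Big)^{-1}
\]
has modulus between $16/25$ and $16/9$ and argument in $(-\pi/4,\pi/4)$. Hence $\re q(x+iy)\ge q(x)/C$, and $\hat u$ and $\hat w_\omega$ are analytic in this strip, with
\[
|\hat u(x+iy)|^2\le Cq(x),\qquad |\hat w_\omega(x+iy)|^2\le\frac{C}{p_\omega}[L(x-\omega)+L(x+\omega)].
\]
Since $\int L=\pi$, the Paley-Wiener theorem yields
\begin{equation}
\int e^{\eta|t|/2}|u|^2dt\le C,\qquad \int e^{\eta|t|/2}|w_\omega|^2dt\le C/p_\omega .
\label{decay}
\end{equation}
By unitary invariance, Eq.~(\ref{class}) holds on every time interval of length $T$. Cutting $u$ into such intervals, we find for $\ell=0,1,\dots$
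\begin{equation}
\|D[u\,1_{|t|\ge\ell T}]\|_4\le Ce^{-\ell/4},
\label{tail}
\end{equation}
and the same for $\sqrt{p_\omega}\,w_\omega$. With one random vector the variance of $\widehat S(\omega)$ is therefore at most $C/(Np_\omega)$, with no factor $1/\eta$.

It remains to count products. The map $\mathcal LX=(H-E_0)X-X(H+E_0)$ has norm at most $2$ on matrices of the form $\theta(H)X\theta(-H)$, in every unitarily invariant norm. Thus
\begin{equation}
D=-i\sum_{k\ge0}\frac{(-\mathcal L)^kJ}{(2E_0)^{k+1}},\qquad
(2E_0-2)\|D[u]\|_4\le\|J[u]\|_4\le(2E_0+2)\|D[u]\|_4 .
\label{DJ}
\end{equation}
Let $\ell\ge1$ and $|t|\le\ell T$. Truncate this series and the Taylor series of $e^{\pm iHt}$ at order $C\ell T$. The resulting linear map of $J$ has norm at most $e^{C\ell T}$ on all matrices. On the two bands the step function has polynomial approximations of degree $d$ with error $Ce^{-d/C}$ \cite{Eremenko}. We insert these for $\theta(\pm H)$, with $d$ a sufficiently large multiple of $\ell T$. This gives an expression $\sum_{r,s\le C\ell T}a_{rs}(t)H^rjH^s$ within $e^{-\ell T}$ of $D(t)$ in operator norm.

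Let $D_\ell[u]$ be the integral of this expression against $u$ over $|t|\le\ell T$. Equation (\ref{decay}) gives $\|u\|_{L^1}\le C\sqrt T$, so by Eq.~(\ref{tail})
\begin{equation}
\|D_\ell[u]-D[u]\|_4\le Ce^{-\ell/4},
\label{level}
\end{equation}
and likewise for $\sqrt{p_\omega}\,w_\omega$. The vectors $jH^s\Phi$, then $\psi=D_\ell[u]\Phi$ by Horner's rule, and then $H^r\psi$ require $C\ell T$ products in all. Their scalar products give
\[
Z_\ell(\omega)=N^{-1}\re\langle\Phi|D_\ell[w_\omega]^\dagger D_\ell[u]|\Phi\rangle
\]
for all $\omega$ simultaneously.

We now use multilevel sampling \cite{Multilevel}. Put $Z_0=0$, fix $N_r\ge1$, and let $\ell_*=\lceil2\ln(NN_r)\rceil$. Average $Z_\ell-Z_{\ell-1}$ over $\lceil N_re^{-\ell/4}\rceil$ independent vectors, and add the averages for $1\le\ell\le\ell_*$. By Eqs.~(\ref{holder}) and (\ref{level}), one sample of $Z_\ell-Z_{\ell-1}$ has variance at most $Ce^{-\ell/2}/(Np_\omega)$, and the final bias is at most $Ce^{-\ell_*/4}/\sqrt{p_\omega}$. The mean-square error is thus at most $C/(NN_rp_\omega)$, at a cost of $CT(N_r+\ell_*^2)$ products. We may assume $M<2N$, since otherwise $H$ and $j$ can be read off completely. Taking $N_r$ to be a small multiple of $M\eta$ then proves (A).

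The same construction gives the complex function $\chi(\omega+i\eta)$, with an extra factor $\ln^2(2/\eta)$ in Eq.~(\ref{upper}). Use $J(t)^\dagger$ instead of $D(t)^\dagger$ in $K_u$, omit the real part, and replace $k_\omega$ by $2i/[\Omega^2-(\omega+i\eta)^2]$. In $q$ replace $L$ by $\tilde L(x)=(x^2+\eta^2)^{-1/2}(1+x^2)^{-1/2}$. The estimates of $L(x+iy)/L(x)$ hold also for $\tilde L$, and in the strip the new kernel is bounded by $C[\tilde L(x-\omega)+\tilde L(x+\omega)]$. Each integral in Eq.~(\ref{decay}) then gains the factor $\int\tilde L\le C\ln(2/\eta)$.

We turn to the sum rule (B). We construct a random insulator and, for each $\omega$, a slightly altered one with a different absorption at $\omega$. We then show that the information distinguishing them, summed over $\omega$, is small. The proof has five steps. Put $n=N/2$. The symbol $\pol$ stands for a bound of the form $C(M/\eta)^{K'}$ with an absolute exponent $K'$, which may change from line to line. A quantity is \emph{negligible} if it is at most $\pol n^{-1/4}$. The hypothesis on $N$ makes each negligible quantity below smaller than any prescribed constant.

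\medskip
(i) We first define the systems. For unitary $n\times n$ matrices $U$ and $V$ let
\begin{equation}
H=\begin{pmatrix}-E_0+\frac12(U+U^\dagger)&0\\0&E_0+\frac12(V+V^\dagger)\end{pmatrix},\qquad
J=j_0\begin{pmatrix}0&0\\ \frac{V-V^\dagger}{2i}\,\frac{U-U^\dagger}{2i}&0\end{pmatrix},\qquad j=J+J^\dagger .
\end{equation}
The constant $j_0\in(0,1]$ is fixed in step (ii). A product with $H$ or $j$ can be computed from eight products with $U^{\pm1}$ and $V^{\pm1}$. We therefore allow the algorithm $m_*=8M$ products of the latter kind. With $\Omega=2E_0+\cos\varphi-\cos\vartheta$,
\begin{equation}
S(\omega)=\frac1N\sum_{k,l\in\mathbb Z}s_{kl}\Tr U^kV^l,\qquad
\sum_{k,l}s_{kl}e^{ik\vartheta+il\varphi}=s(\vartheta,\varphi)=j_0^2\sin^2\!\vartheta\,\sin^2\!\varphi\,\frac{k_\omega(\Omega)}{\Omega^2}.
\label{Sfourier}
\end{equation}

Let $\alpha$ be a smooth function on the circle, with values in $[0,1]$ and support inside $(0,\pi)$. Let $\mu(\Omega)$ be the density of $\Omega$ under the weight
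\[
j_0^2\,\Omega^{-2}\sin^2\!\vartheta\,\sin^2\!\varphi\;\alpha(\vartheta)\alpha(-\varphi)\,\frac{d\vartheta\,d\varphi}{(2\pi)^2}.
\]
It is smooth and compactly supported. We take $\alpha=1$ on enough of $(0,\pi)$ that $\mu>0$ on $I$.

Let $2c_1$ be the minimum of $\sin\vartheta$ on the support of $\alpha$, and put $\tau=\lceil c_1T\rceil$. For $T\le t\le2T$, let $f_t(e^{i\vartheta})$ be the part of the Fourier series of $\alpha(\vartheta)e^{-it\cos\vartheta}$ with indices $\tau\le k\le4T$. For the other indices, $|k-t\sin\vartheta|\ge(T+|k|)/C$ on the support. Two integrations by parts bound those coefficients by $C(T+|k|)^{-2}$. The omitted part is thus uniformly $O(1/T)$, and $\|f_t\|_\infty\le2$ on the unit circle. Let $g_t$ be the polynomial with the complex-conjugate coefficients. Define $d_{kl}$ by
\begin{equation}
\sum_{k,l}d_{kl}e^{ik\vartheta+il\varphi}
=\int_T^{2T}\!e^{it(2E_0-\omega)}f_t(e^{i\vartheta})g_t(e^{i\varphi})\,dt
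=\alpha(\vartheta)\alpha(-\varphi)\int_T^{2T}\!e^{it(\Omega-\omega)}dt+O(1).
\label{dkl}
\end{equation}
It vanishes unless $\tau\le k,l\le4T$. We have $\iint|s|\le C$, $|\mu(\Omega)-\mu(\omega)|\le C\min(1,|\Omega-\omega|)$, and $\int L(x)e^{-itx}dx=\pi e^{-\eta t}$. Also $L(\Omega+\omega)\le C\eta$. For small $\eta$ it follows that
\begin{equation}
\re\sum_{k,l}s_{kl}\overline{d_{kl}}=\pi\mu(\omega)\int_T^{2T}e^{-\eta t}dt+O(\ln T)\ge T/C .
\label{overlap}
\end{equation}

Under the law $\PP_0$, the matrices $U$ and $V$ are independent and Haar distributed. The altered law is
\begin{equation}
d\PP_\omega\propto e^{\beta\re F}d\PP_0,\qquad F=\sum_{k,l}d_{kl}\Tr U^kV^l,\qquad \beta=\lambda\sqrt n ,
\end{equation}
where $\lambda\in(0,1]$ is chosen in step (v). A variation of $U$ changes $F$ by $\Tr(\delta U\,Y)$, where
\begin{equation}
Y(U,V)=\sum_{k,l}d_{kl}\sum_{r+s=k-1}U^sV^lU^r .
\end{equation}
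Here and below such sums run over $r,s\ge0$.

\medskip
(ii) We next show that both laws give nondirect systems, and compute their absorption. The case of $\PP_0$ is included by setting $\beta=0$. Consider a word $W=U^kV^lU^{k'}V^{l'}$ of length $\ell$ that does not reduce to the identity. By phase invariance, $\E_0\Tr W=0$ unless $k'=-k\ne0$ and $l'=-l\ne0$. In that case we use the Haar identities
\[
\E_0|\Tr U^k|^2=\min(|k|,n),\qquad
\E_0\,U^kXU^{-k}=\zeta X+(1-\zeta)\frac{\Tr X}{n},\qquad \zeta=\frac{\min(|k|,n)-1}{n^2-1},
\]
which give $|\E_0\Tr W|\le2$.

A real function of $(U,V)$ with Lipschitz constant $A$ in the Frobenius norm exceeds its Haar mean by $x$ with probability at most $\exp[-nx^2/(CA^2)]$ \cite{Meckes}. For the real and imaginary parts of $\Tr W$ we have $A\le\ell\sqrt n$. For $\re F$, whose mean is zero, we have $A\le\pol\sqrt n$, and so $\E_0(d\PP_\omega/d\PP_0)^2\le e^{\pol n}$. The Schwarz inequality now gives $\PP_\omega(|\Tr W|>2+x)\le2\exp[\pol n-x^2/(C\ell^2)]$. Therefore
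\begin{equation}
(\E_\omega|\Tr W|^4)^{1/4}\le\ell\,\pol\sqrt n .
\label{crude}
\end{equation}

For $t_1,\dots,t_4\in[0,T]$, expand $N^{-1}\Tr J(t_1)^\dagger J(t_2)J(t_3)^\dagger J(t_4)$ in such words. The coefficients are Fourier coefficients of smooth functions whose derivatives are bounded by powers of $T$. By Eq.~(\ref{crude}), the supremum over the times of the contribution of the nontrivial words has mean at most $\pol/\sqrt n$. A word is trivial only if $k=k'=l+l'=0$ or $l=l'=k+k'=0$. These words contribute at most
\[
j_0^4\big[\,|\rho(t_1-t_2)\rho(t_3-t_4)|+2|\rho(t_2-t_3)\rho(t_4-t_1)|\,\big],\qquad
\rho(t)=\int_0^{2\pi}\sin^2\!\vartheta\,e^{it\cos\vartheta}\frac{d\vartheta}{2\pi}.
\]
The function $\rho$ is $O(|t|^{-3/2})$ and hence integrable. Integrate against the four factors of $u$ and use $\|u\|_{L^1}^2\le T\|u\|_{L^2}^2$. With probability at least $0.99$ we obtain
\[
\|J[u]\|_4^4\le j_0^4\,(3\|\rho\|_{L^1}^2+1)\,\|u\|_{L^2}^4
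\]
for all $u$ supported in $[0,T]$. By Eq.~(\ref{DJ}), the system is then nondirect if $j_0$ is a small enough constant.

For the absorption we need a sharper estimate, which comes from the Schwinger-Dyson equation \cite{Collins}. Let $W=U^kV^l$ with $k\ge1$, let $\ell=k+|l|$, and put $Z=\Tr W-\beta\overline{d_{kl}}/2$. Let $\partial_{ab}$ be the invariant derivative with $\partial_{ab}U=e_{ab}U$ and $\partial_{ab}U^\dagger=-U^\dagger e_{ab}$, where $e_{ab}$ is a matrix unit. The identity $\sum_{a,b}\E_0\,\partial_{ab}(W_{ab}\bar Ze^{\beta\re F})=0$ reads
\[
\E_\omega\,\bar Z\Big[n\Tr W+\sum_{s=1}^{k-1}\Tr U^s\,\Tr U^{k-s}V^l+\frac\beta2\Tr W(UY-Y^\dagger U^\dagger)\Big]
=-\E_\omega\sum_{a,b}W_{ab}\,\partial_{ab}\bar Z .
\]
The right side is at most $kn$ in modulus. In the last trace on the left, the identity word occurs with coefficient $-\overline{d_{kl}}$. By Eq.~(\ref{crude}), the bracket equals $nZ$ plus a remainder of root-mean-square size at most $\ell^3\pol n$. Hence $(\E_\omega|Z|^2)^{1/2}\le\ell^3\pol$.

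Exchanging $U$ and $V$ covers $k=0$, $l\ge1$, and complex conjugation covers the other nonzero indices. Smoothness of $s$ gives $\sum|s_{kl}|(|k|+|l|)^3\le\pol$. Equations (\ref{Sfourier}) and (\ref{overlap}) thus imply, up to a root-mean-square error $\pol/N$,
\begin{equation}
S(\omega)=\tfrac12s_{00}\ \text{ under }\PP_0,\qquad
S(\omega)=\tfrac12s_{00}+\Delta\ \text{ under }\PP_\omega,\qquad
\Delta=\frac\beta N\re\sum_{k,l} s_{kl}\overline{d_{kl}}\ge\frac{\lambda T}{C\sqrt N}.
\label{shift}
\end{equation}

\medskip
(iii) We now bound what one product reveals. We call the input vector $x$ a \emph{query} and the output $y$ its \emph{reply}. The \emph{record} consists of the random seed and all queries and replies so far. After $m$ steps let $U_m$ equal $U$ on the subspace where $U$ is known, and zero on its orthogonal complement. Define $V_m$ likewise, and put
\[
\Pi=1-U_m^\dagger U_m,\qquad \Pi'=1-U_mU_m^\dagger .
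\]
Known components of a query can be subtracted, and useless queries can be replaced by others. We may therefore assume that $\|x\|=1$ and that a step with $U^{\pm1}$ is of one of two kinds:
\begin{align*}
\text{forward:}\quad&\Pi x=x,\quad y=Ux,\quad U_{m+1}=U_m+yx^\dagger;\\
\text{backward:}\quad&\Pi'x=x,\quad y=U^\dagger x,\quad U_{m+1}=U_m+xy^\dagger .
\end{align*}
To these steps we attach, respectively, the vectors
\begin{equation}
\gamma_m(\omega)=x^\dagger Y(U_m,V_m)\Pi',\qquad \gamma_m(\omega)=\Pi\,Y(U_m,V_m)x .
\label{gamma}
\end{equation}
For steps with $V^{\pm1}$, the roles of the two matrices are exchanged throughout, including in the definition of $Y$.

By induction and Haar invariance, under $\PP_0$ and given the record, $U-U_m$ is a Haar isometry from the range of $\Pi$ onto that of $\Pi'$. It is independent of $V-V_m$. In a forward step, $y$ is therefore uniform on the unit sphere of the range of $\Pi'$. Under $\PP_\omega$ it has a density proportional to $e^{\Lambda(y)}$, where
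\[
\Lambda(y)=\ln\E_0[e^{\beta\re F}\mid\text{record},y].
\]
A tangent vector at $y$ has the form $\xi+i\sigma y$, with $\xi=\Pi'\xi\perp y$ and $\sigma$ real. It is generated by $X=\xi y^\dagger-y\xi^\dagger+i\sigma yy^\dagger$. The map $U\mapsto e^{sX}U$ preserves the earlier record and carries the conditional Haar law at $y$ to that at $e^{sX}y$. The derivative of $\Lambda$ in this direction is thus
\begin{equation}
\beta\re\Tr\big(X\,\E_\omega[UY\mid\text{record},y]\big).
\label{grad}
\end{equation}
In particular, $|\nabla\Lambda|\le\pol\sqrt n$.

On the unit sphere of dimension $d$, the logarithmic Sobolev inequality states that $\operatorname{Ent}(h^2)\le(2/d)\E|\nabla h|^2$, where $\operatorname{Ent}(G)=\E\,G\ln G-\E G\,\ln\E G$ \cite{Sobolev}. Here $d\ge n$. Let $\E^{(s)}$ be the average with density proportional to $e^{s\Lambda}$. Herbst's argument gives
\begin{equation}
\ln\E e^\Lambda-\E\Lambda=\int_0^1\frac{\operatorname{Ent}(e^{s\Lambda})}{s^2\,\E e^{s\Lambda}}\,ds
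\le\frac1{2n}\int_0^1\E^{(s)}|\nabla\Lambda|^2ds .
\label{herbst}
\end{equation}
Applied to $2s\Lambda$, this shows that each of these densities has second moment at most $e^{\pol}$.

Call a reply \emph{fresh} if its scalar products with its own query, and with all earlier queries and replies, are at most $n^{-1/4}$ in modulus. For uniform $y$, one such condition fails with probability at most $e^{-\sqrt n/2}$. By the Schwarz inequality, under every $\E^{(s)}$ the reply fails to be fresh with probability at most $e^{\pol-\sqrt n/4}\le1/n$. This holds after any record of length at most $\pol$. One further unit vector, fixed in advance, may be included in the conditions.

Freshness determines the conditional mean in Eq.~(\ref{grad}). Let $W$ be a word of length at most $8T$ in $U$ and $V$, without inverses. We claim that
\begin{equation}
\big\|\E_\omega[W(U,V)\mid\text{record}]-W(U_m,V_m)\big\|\quad\text{is negligible}.
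\label{mean}
\end{equation}
Fix unit vectors $\psi_0$ and $\psi'$, and apply the letters of $W$ to $\psi_0$ in turn by further forward queries. If the current vector is $\psi$ and the next letter is $U$, then $U\psi-U_m\psi$ has norm at most one. It is a combination of the new, orthonormal replies of $U$. The same holds for $V$. Except with negligible probability, all new replies are fresh, also with respect to $\psi'$. Then $U_m$, $V_m$, and $\psi'^\dagger$ map each such combination to a negligible quantity. Telescoping shows that $\psi'^\dagger[W(U,V)-W(U_m,V_m)]\psi_0$ is negligible, which proves Eq.~(\ref{mean}).

We may thus replace the conditional mean in Eq.~(\ref{grad}) by $U_{m+1}Y_+$, where $Y_+=Y(U_{m+1},V_m)$. We have $y^\dagger U_{m+1}=x^\dagger$. For fresh $y$, the quantities $U_my$, $V_my$, and $x^\dagger y$ are negligible, and hence so are $Y_+y$ and $x^\dagger[Y_+-Y(U_m,V_m)]$. Up to a negligible error, the trace in Eq.~(\ref{grad}) is therefore $\gamma_m(\omega)\xi$. The left side of Eq.~(\ref{herbst}) is the relative entropy of the uniform law of $y$ with respect to its law under $\PP_\omega$. It is at most $\frac12\lambda^2\|\gamma_m(\omega)\|^2$ plus a negligible term.

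A backward step is treated in the same way, with $U\mapsto Ue^{-sX}$. By the chain rule, the relative entropy of the complete record satisfies
\begin{equation}
\mathrm{KL}(\PP_0\|\PP_\omega)\le\tfrac12\lambda^2Q_\omega+\text{negligible},\qquad
Q_\omega=\E_0\sum_m\|\gamma_m(\omega)\|^2 .
\label{KL}
\end{equation}
Note that $Q_\omega$ does not depend on $\lambda$, and that all $Q_\omega$ are averages over the same law $\PP_0$.

\medskip
(iv) The central step is a deterministic inequality. For polynomials $f(z)=\sum f_kz^k$ and $g(z)=\sum g_lz^l$, let $\gamma_m[f,g]$ be given by Eq.~(\ref{gamma}) with $d_{kl}$ replaced by $f_kg_l$. Call a record \emph{ideal} if each reply is exactly orthogonal to its own query and to all earlier queries and replies.

{\it If $f$ and $g$ are divisible by $z^\tau$, every ideal record of $m_*$ steps satisfies}
\begin{equation}
\sum_m\|\gamma_m[f,g]\|^2\le32\,\|f\|_\infty^2\|g\|_\infty^2\,\frac{m_*}{\tau}.
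\label{key}
\end{equation}

By symmetry it suffices to bound the steps with $U^{\pm1}$ by half of this amount. Until that is done, $U$ and $V$ stand for the known parts $U_m$ and $V_m$. Put $B=g(V)$ and
\[
Y_p=\sum_kf_k\sum_{r+s=k-1+p}U^sBU^r\quad(p\ge0),\qquad
\Psi=\sum_{p\ge1}\|\Pi Y_p\Pi'\|_F^2 .
\]
Initially $\Psi=0$. In a forward step with $U$ we have $Uy=Vy=0$ and $x^\dagger y=0$. The new term $yx^\dagger$ therefore survives only as the leftmost letter of a word. In a backward step the new term survives only as the rightmost letter. In particular, $U$ and $V$ remain nilpotent, so all the sums are finite.

In the forward step, $Y_p$ becomes $Y_p+yx^\dagger Y_{p-1}$, while $\Pi$ becomes $\Pi-xx^\dagger$ and $\Pi'$ becomes $\Pi'-yy^\dagger$. Since $Y_py=0$ and $\Pi y=y$, the matrix $\Pi Y_p\Pi'$ becomes
\[
(\Pi-xx^\dagger)Y_p\Pi'+yx^\dagger Y_{p-1}\Pi' .
\]
The two terms have orthogonal ranges, because $y^\dagger Y_p=0$. Hence $\Psi$ increases by
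\[
\sum_{p\ge1}\big(\|x^\dagger Y_{p-1}\Pi'\|^2-\|x^\dagger Y_p\Pi'\|^2\big)=\|x^\dagger Y_0\Pi'\|^2=\|\gamma_m[f,g]\|^2 .
\]
Taking adjoints gives the same conclusion for a backward step. A step with $V^{\pm1}$ adds to $\Pi Y_p\Pi'$ a row or a column in the new direction $y$, and cannot decrease $\Psi$. The sum to be bounded is thus at most the final value of $\Psi$.

From now on all matrices have their final values. Let $R(z)=(1-zU)^{-1}$ and
\[
\Gamma(z)=\Pi R(z)BR(z)\Pi'=\sum_{q\ge0}\Gamma_qz^q .
\]
Then $\Pi Y_p\Pi'=\sum_kf_k\Gamma_{k-1+p}$, which for $p\ge1$ involves only indices $q\ge\tau$. Parseval's identity gives
\begin{equation}
\Psi\le\|f\|_\infty^2\sum_{q\ge\tau}\|\Gamma_q\|_F^2 .
\label{Psi}
\end{equation}

To bound this tail we adapt the ping-pong argument for free groups \cite{Harpe}. Let $a_+$ and $a_-$ project on the spans of the forward and backward replies of $U$, and put $a=a_++a_-$ and $b=1-a$. The update rules show that $U(1-a_-)$ has its range in that of $a_+$, which is orthogonal to $a_-$. Hence $bU^sb=0$ for $s\ge1$. Moreover, $U(b+a_+)U^\dagger\le a_+$, so induction on $r$ gives $\sum_{s=1}^rU^sbU^{\dagger s}\le a_+$. The same argument applies to $U^\dagger$. It applies also to $V$ and $V^\dagger$ with $a$ in place of $b$, since the range of $a$ is orthogonal to all replies of $V$. Thus $aBa=0$, and each of the sums
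\begin{equation}
\sum_{s\ge1}\|U^sb\|_F^2,\quad \sum_{s\ge1}\|bU^s\|_F^2,\quad \sum_{s\ge1}\|V^sa\|_F^2,\quad \sum_{s\ge1}\|aV^s\|_F^2
\label{sums}
\end{equation}
is at most $m_*$. Their terms are nonincreasing in $s$, so those with $s=\tau$ are at most $m_*/\tau$. Von Neumann's inequality states that $\|h(V)\|\le\|h\|_\infty$ for a contraction $V$ and a polynomial $h$. Applied to $h=g/z^\tau$, it yields
\begin{equation}
\|B\|\le\|g\|_\infty,\qquad \|aB\|_F^2,\ \|Ba\|_F^2\le\|g\|_\infty^2\,m_*/\tau .
\label{Bsmall}
\end{equation}

Put $G_1=\Pi Rb$ and $G_2=bR\Pi'$. For $|z|\le1$,
\[
R\,\Pi'R^\dagger\le R(1-|z|^2UU^\dagger)R^\dagger=R+R^\dagger-1 .
\]
Since $bRb=b$, we obtain $\|G_2(z)\|\le1$, and similarly $\|G_1(z)\|\le1$. Since $aBa=0$,
\begin{equation}
\Gamma=\Pi R\,aB\,G_2+G_1\,Ba\,R\Pi'+G_1BG_2 .
\label{three}
\end{equation}
The mean-square Frobenius norm of the first term on $|z|=1$ is at most $\sum_{s\ge0}\|\Pi U^saB\|_F^2$. This equals $\|aB\|_F^2$, because $\sum_{s\ge0}U^{\dagger s}\Pi U^s$ telescopes to $1$. The second term is bounded in the same way by $\|Ba\|_F^2$.

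For the third term we use the Dirichlet integral of a matrix polynomial $G(z)=\sum_qA_qz^q$,
\[
\mathcal D(G)=\frac1\pi\int_{|z|<1}\|G'(z)\|_F^2\,d^2z=\sum_qq\|A_q\|_F^2 .
\]
By telescoping and Eq.~(\ref{sums}),
\[
\mathcal D(G_1)=\sum_qq\|\Pi U^qb\|_F^2=\sum_{s\ge1}\|U^sb\|_F^2\le m_* ,
\]
and likewise $\mathcal D(G_2)\le m_*$. The product rule gives $\mathcal D(G_1BG_2)\le4\|g\|_\infty^2m_*$. The squared norms of its coefficients with $q\ge\tau$ therefore sum to at most $4\|g\|_\infty^2m_*/\tau$. The triangle inequality in Eq.~(\ref{three}), with Eqs.~(\ref{Psi}) and (\ref{Bsmall}), gives $\Psi\le(1+1+2)^2\|f\|_\infty^2\|g\|_\infty^2m_*/\tau$. This proves Eq.~(\ref{key}).

A record whose replies are all fresh differs negligibly from an ideal one. Its vectors form four orthonormal families, which span the known domains and ranges of the two unitary matrices. First orthonormalize all replies. Then remove from each query its components along its own reply, the later replies, and the replies in its family. Finally, apply the Gram-Schmidt process to the queries of each family in their order of occurrence, which preserves the orthogonality just imposed. All overlaps involved are negligible, so each vector and each $\gamma_m[f_t,g_t]$ changes negligibly.

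Under $\PP_0$ all replies are fresh except with probability $m_*/n$, and $\|\gamma_m[f_t,g_t]\|\le\pol$ always holds. By Eq.~(\ref{dkl}),
\[
\gamma_m(\omega)=\int_T^{2T}e^{it(2E_0-\omega)}\gamma_m[f_t,g_t]\,dt .
\]
Equations (\ref{sieve}) and (\ref{key}), with $\tau\ge c_1T$, now give
\begin{equation}
\sum_{\omega\in\mathcal G}Q_\omega\le10\pi T\int_T^{2T}\E_0\sum_m\|\gamma_m[f_t,g_t]\|^2dt\le CTM .
\label{budget}
\end{equation}

\medskip
(v) We finish with Le Cam's two-point argument \cite{Tsybakov}. For each $\omega$ choose $\lambda^2=1/[50(1+Q_\omega)]$. By Eq.~(\ref{KL}) the relative entropy is at most $1/50$. By Pinsker's inequality, the two laws of the output are then within $0.1$ in total variation.

Since $Q_\omega\le\pol$, the error $\pol/N$ in Eq.~(\ref{shift}) is a negligible fraction of $\Delta$. Under either law, with probability at least $0.98$, the system is nondirect and $S(\omega)$ lies within $\Delta/4$ of its value in Eq.~(\ref{shift}). Suppose that $\varepsilon(\omega)<\Delta/16$. By Chebyshev's inequality, the output then lies less than $\Delta/2$ from that value with probability at least $0.98-1/16>0.9$. The two ranges of outputs are disjoint, which contradicts the bound on the total variation. Hence $\varepsilon(\omega)\ge\Delta/16$, that is,
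\[
\varepsilon(\omega)^{-2}\le CN(1+Q_\omega)/T^2 .
\]
Summing over the at most $CT$ points of $\mathcal G$ and using Eq.~(\ref{budget}) gives Eq.~(\ref{sumrule}). This proves (B).

\medskip
To summarize, for nondirect systems an exchange of accuracy between frequencies, such as Iitaka saw for two correlation functions, cannot be avoided by any algorithm based on matrix-vector products. A calculation has a total precision of order $NM\eta$, and the pulse of Eq.~(\ref{pulse}) divides it among the frequencies in any desired proportion. This determines the optimal cost, Eq.~(\ref{cost}). The lower bound concerns worst-case errors and requires $N$ to exceed a fixed power of $M/\eta$. It does not cover methods that exploit a known sparsity pattern or symmetry. We have not optimized that power or the constants, and we report no numerical tests.

\end{document}
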